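\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\M}{{\mathcal M}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[No Weyl quantization in higher genus]{The moduli space of flat
connections on a surface of higher genus has no Weyl quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for a compact, simple, simply connected group $G$, the moduli
space of flat $G$-connections on a surface of genus at least 2 has no
$*$-product invariant under the mapping class group. For $SU(2)$, and for all
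$G$ from genus 3 on, we also prove that its smooth functions cannot be
quantized equivariantly on the Hilbert spaces of the quantum group
quantization. The reason is that the connections with dense orbit form an open
set, on which the only distributions invariant under powers of Dehn twists are
the multiples of the Liouville measure.
\end{abstract}

\tableofcontents

\section{Introduction}

A phase space usually comes with symmetries, and one would like its
quantization to respect them. Weyl's quantization of the plane does so
perfectly: a linear symplectic change of variables in a function conjugates
the corresponding operator, with no error term. For the moduli space of flat
connections on a surface, the symmetries to be respected are the mapping
classes.

Gelca and Uribe \cite{GU1} proved that for $SU(2)$ and the torus the Weyl
quantization coincides with the quantum group quantization of Reshetikhin and
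Turaev \cite{RT}. In genus one, then, all smooth functions can be quantized in
a way that commutes exactly with the mapping class group, and the resulting
$*$-product is invariant. Andersen \cite{A1} treated the group $U(1)$ in every
genus.

For a nonabelian group in higher genus, each known quantization has only a part
of these properties. The quantum group quantization is exactly equivariant, and
it is developed in \cite{GU2} as the analogue of Weyl's, but it is defined only
on polynomial functions. Its operators have been written as Toeplitz operators
after the choice of a pants decomposition \cite{MP,De}. The Berezin--Toeplitz
quantization applies to all smooth functions, but depends on a complex
structure. Andersen \cite{A2} posed the problem of turning the
Berezin--Toeplitz $*$-products into a single invariant one and reduced it to a
cohomological question, which was solved to first order in \cite{AG}.

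In this paper we show that these defects cannot be repaired. Our main result
is the following.

\medskip
\noindent{\bf Theorem.} {\em Let $G$ be a compact, simple, simply connected
Lie group and let $\Sigma$ be a closed oriented surface of genus $g\geq 2$.
\begin{itemize}
\item[(a)] The moduli space of flat $G$-connections on $\Sigma$ has no
$*$-product that is invariant under the mapping class group, even to second
order. The same holds for the moduli spaces with a central twist.
\item[(b)] Assume that $G=SU(2)$ or $g\geq 3$. The connections with dense
mapping class group orbit form an open set $\Omega$ of full measure. In every
level, a continuous equivariant linear map from $C_c^\infty(\Omega)$ to the
operators on the Reshetikhin--Turaev space annihilates all functions of mean
zero.
\end{itemize}}
\medskip

Part (a) answers Andersen's problem in the negative. Part (b) comes from a
statement of independent interest (Theorem \ref{dist}), which extends the
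ergodicity theorems of Goldman \cite{Go3} and Pickrell and Xia \cite{PiX} from
measurable functions to distributions.

Several ideas in the proofs have a history. The passage from a Dehn twist to
its twist flow is Goldman's \cite{Go3}. The use of commutators to produce
diffeomorphisms close to the identity is that of Zassenhaus and Ghys \cite{Gh},
and it was applied to the four-punctured sphere by Rebelo and Roeder \cite{RR}.
Our induction over scales is modeled on the Solovay--Kitaev algorithm \cite{DN}
(compare \cite{Do}). The local obstruction behind (a) is a variant of
Groenewold's \cite{Gr}. The closest relative of (a) that we know is the theorem
of Cantat and Loray \cite{CL} that the character varieties of the
four-punctured sphere have no invariant affine structure.

The paper is organized as follows. Section 2 describes the moduli space and the
action of Dehn twists, and Section 3 recalls what we need about the quantum
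group quantization. In Section 4 we magnify the moduli space at the trivial
connection, where certain mapping classes approximate flows. Section 5 turns
these flows into approximate translations of every small size and proves (b)
(Theorem \ref{main}). Section 6, which depends only on Section 2, proves (a)
(Theorem \ref{star}). The last section explains why the torus is an exception
and says what remains open.

\section{The phase space and its symmetries}

Throughout, $G$ and $\Sigma$ are as in the theorem, $T$ is a maximal torus, and
$\langle\cdot,\cdot\rangle$ is an invariant inner product on the Lie algebra
$\g$. For $z$ in the center of $G$ let
\[
\M_z=\Big\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\ \Big|\
\prod_i A_iB_iA_i^{-1}B_i^{-1}=z\Big\}\Big/G .
\]
The moduli space of flat connections is $\M=\M_1$. When $G=SU(n)$ and $z$
generates the center, $\M_z$ is the compact manifold studied in \cite{A2}.

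The tuples whose stabilizer is the center form a connected real analytic
symplectic manifold $\M_z^s$, open and dense in $\M_z$ \cite{AB,Go1}. The
mapping class group of $\Sigma$ minus a disk acts on it symplectically. For
$z=1$ the action factors through the mapping class group $\Gamma$ of $\Sigma$.
We denote by $\Gamma_N$ the normal subgroup of $\Gamma$ generated by the $N$th
powers of all Dehn twists.

\begin{theorem}[\cite{Go3,PiX,PrX}]\label{erg}
The action of $\Gamma$ on $\M^s$ is ergodic for the Liouville measure. If
$G=SU(2)$, every connection with dense holonomy group has a dense orbit.
\end{theorem}

Write $A=A_1$ and $B=B_1$. The Dehn twists along the two curves $\alpha,\beta$
with these holonomies, taken in suitable directions, act by
\[
\tau_\alpha(A,B)=(A,BA),\qquad \tau_\beta(A,B)=(AB,B),
\]
and fix the other entries. Let $\M'\subset\M_z^s$ be the open set where
$(A_2,\dots,B_g)$ has a finite centralizer. A product of commutators is a
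submersion exactly at the tuples with finite centralizer \cite{Go1}. Hence over
$\M'$ the projection of tuples to $(A,B)$ is a submersion.

Let $U_\alpha\subset\M'$ be the set where $A$ is regular. Its complement in
$\M_z^s$ is a proper analytic subset, so it has measure zero. On $U_\alpha$ we
can write $A=ke^{\theta}k^{-1}$ with $\theta=\theta_\alpha$ in the open alcove,
and $\theta$ is a submersion. The torus $T$ acts on $U_\alpha$ by
\[
\sigma\cdot(A,B)=(A,Bk\sigma k^{-1}).
\]
By \cite{Go2} this action is Hamiltonian with moment map $\theta$, up to a
constant factor. The maps
\[
\Phi_t(y)=e^{t\theta(y)}\cdot y
\]
form the Hamiltonian flow of a multiple of $|\theta|^2$, and
$\Phi_1=\tau_\alpha$. The same applies to $\beta$.

\begin{lemma}\label{twist}
Let $N\geq 1$.
\begin{itemize}
\item[(i)] A measurable function on $U_\alpha$ that is invariant under
$\tau_\alpha^N$ is almost everywhere invariant under $\tau_\alpha$.
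\item[(ii)] A bidifferential operator on $U_\alpha$ that is invariant under
$\tau_\alpha^N$ is invariant under $T$ and under all $\Phi_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $x$ generic if $e^{N\theta(x)}$ generates a dense subgroup of $T$. Almost
every point is generic. On the $T$-orbit of a generic point $\tau_\alpha^N$ is
an ergodic rotation, which proves (i).

For (ii), let $D$ be the operator and let $x$ be generic, with
$\theta_0=\theta(x)$. The map $\Psi_t(y)=e^{t(\theta(y)-\theta_0)}\cdot y$ fixes
$x$, has inverse $\Psi_{-t}$, and its jets at $x$ are polynomials in $t$. The
order of $D$ is bounded near the compact orbit of $x$. So for $\sigma\in T$ the
value at $x$ of the pull-back of $D$ by $\sigma\circ\Psi_t$ is a finite sum
$\sum_jt^jc_j(\sigma)$ with continuous coefficients $c_j$.

Since $\tau_\alpha^n=e^{n\theta_0}\circ\Psi_n$, we have
$\sum_jn^jc_j(e^{n\theta_0})=D_x$ for all $n\in N\Z$. Every $\sigma$ is a limit
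of such $e^{n\theta_0}$ with $n\to\infty$. Starting from the largest $j$ we get
$c_j=0$ for $j\geq1$, and then $c_0=D_x$. This is the required invariance at
generic points, and it extends to all points by continuity.
\end{proof}

\section{Review of the quantum group quantization}

In each level $r$ the quantum group of $G$ provides a finite dimensional
Hilbert space $V_r$ with a projective representation $\pi_r$ of $\Gamma$
\cite{RT,Tu2}. A Dehn twist is diagonalizable, and the ratios of its
eigenvalues are roots of unity. So for some $N$, depending on $r$, the group
$\Gamma_N$ acts trivially on $\End(V_r)$ by conjugation.

Let $U\subset\M^s$ be an invariant open set. By an {\em equivariant
quantization} on $U$ we mean a linear map $op:C_c^\infty(U)\to\End(V_r)$ whose
matrix entries are distributions and which satisfies the exact Egorov identity
\begin{equation}\label{egorov}
op(f\circ\phi^{-1})=\pi_r(\phi)\,op(f)\,\pi_r(\phi)^{-1},\qquad\phi\in\Gamma .
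\end{equation}
This is the least one can ask of a Weyl quantization, and by \cite{GU1} the
Weyl quantization of the torus satisfies it.

Let now $G=SU(2)$. The functions $\prod_i(-\tr\gamma_i)$, where the $\gamma_i$
are the components of a multicurve, form a basis of the polynomial functions on
$\M$ \cite{CM}. The quantum group quantization sends such a function to the
operator defined by the multicurve in the cylinder over $\Sigma$ \cite{BHMV}.
This linear map satisfies (\ref{egorov}).

Suppose that $\gamma_1,\gamma_2,\gamma_3$ bound a pair of pants with connected
complement. A polynomial in their traces is sent to the same polynomial in
three commuting self-adjoint operators. The joint eigenvalues of these are the
points
\begin{equation}\label{spec}
\big(2\cos(\pi k_1/r),\ 2\cos(\pi k_2/r),\ 2\cos(\pi k_3/r)\big),
\end{equation}
where $(k_1,k_2,k_3)$ runs over the admissible triples of dimensions of
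irreducible representations. As $r\to\infty$ these points become dense in a
nonempty open subset of $\R^3$.

In \cite{GU1} a smooth function is quantized by approximating it with
polynomials. We will see that in higher genus this limit does not exist in
general.

\section{Mapping classes near the trivial connection}

In this section and the next $z=1$, and either $g\geq3$, or $g=2$ and
$G=SU(2)$. We fix $N\geq 1$ and put $d=\dim\M^s$.

\subsection{The tangent cone}

Let $H=H_1(\Sigma,\R)$, with intersection form $\omega$ and with the symplectic
basis $a_i,b_i$ given by the generators of the fundamental group. We regard
each $a\in H$ as the $\g$-valued function $v\mapsto v(a)$ on
$\mathrm{Hom}(H,\g)$. This space is symplectic, with
\[
\{\langle a,\xi\rangle,\langle b,\zeta\rangle\}=\omega(a,b)\langle\xi,\zeta\rangle,
\]
and the moment map of $G$ is $\mu=\sum_i[a_i,b_i]$.

We work near the point $v_0\in\mu^{-1}(0)$ with $v_0(a_i)=\xi_i$ and
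$v_0(b_i)=0$. The $\xi_i$ are chosen so that
\begin{itemize}
\item[1.] any two of them generate $\g$, and so do $\xi_1$ and $\xi_2+\xi_k$
for $k\geq3$;
\item[2.] each $\xi_i$ is regular, and for distinct $i,j,k$ the components of
$\xi_j$ and $\xi_k$ in every real root plane of the centralizer of $\xi_i$ are
linearly independent.
\end{itemize}
Both conditions hold on an open dense set. The stabilizer of $v_0$ is the
center, so near $v_0$ the quotient $X=\mu^{-1}(0)/G$ is a symplectic manifold
of dimension $d$.

For small $s$ put $A_i=e^{sv(a_i)}$ and $B_i=e^{sv(b_i)}$. The function
$s^{-2}\log\prod_iA_iB_iA_i^{-1}B_i^{-1}$ is analytic in $(s,v)$ and equals
$\mu$ at $s=0$. The quotient of its zero set by $G$ therefore has analytic
coordinates $(s,y)$ near $(0,v_0)$, where $y\in\R^d$ and $v_0$ corresponds to
$y=0$. For $s=0$ the coordinate $y$ is a chart of $X$, and for small $s>0$ it
is a chart of $\M^s$.

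Some mapping classes $\phi$ read in these charts as
\begin{equation}\label{near}
\phi(y)=y+s^eX_f(y)+O(s^{e+1}),
\end{equation}
analytically in $(s,y)$. Here $X_f$ is the Hamiltonian vector field on $X$ of
an invariant polynomial $f$.

If $g\geq3$ we use the bounding pair maps $\tau_\gamma\tau_{\gamma'}^{-1}$.
Such a map multiplies each generator $x$ of the free group by a product of
commutators, whose class in $\Lambda^2H$ is the value at $x$ of the Johnson
homomorphism. By the Campbell--Hausdorff formula, $v(x)$ changes by $s$ times
the corresponding sum of brackets, up to $O(s^2)$. Johnson \cite{J} proved that
the images of the bounding pair maps span $\Lambda^3H$, where $a\wedge b\wedge c$
stands for the map
\[
x\mapsto\omega(x,a)\,b\wedge c+\omega(x,b)\,c\wedge a+\omega(x,c)\,a\wedge b .
\]
So (\ref{near}) holds with $e=1$, and the functions $f$ that occur span the
same space as the cubics $\langle[a,b],c\rangle$, $a,b,c\in H$.

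If $g=2$ we use the separating twists. The standard one conjugates $A_1$ and
$B_1$ by their commutator, so (\ref{near}) holds with $e=2$ and $f$ a nonzero
multiple of $|[a_1,b_1]|^2$. Its conjugates give $|[a,b]|^2$ for all integral
$a,b$ with $\omega(a,b)=1$. Since $Sp(4,\Z)$ is Zariski dense in $Sp(4,\R)$,
these quartics span the same space as all $|[a,b]|^2$, $a,b\in H$.

Let $\LL$ be the Lie algebra generated under the Poisson bracket by these
cubics, respectively quartics. Fix finitely many $\phi$ whose functions $f$
span the space of generators. Fix also a ball ${\mathbb B}\subset\C^d$ about $0$
to which these $\phi$ extend holomorphically for small $s$.

A {\em local element} is a holomorphic map, defined on a ball of $\C^d$ with
real center and with values in ${\mathbb B}$, that agrees on real points with
an element of $\Gamma_N$. This notion depends on $s$. Compositions of local
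elements, and inverses of those that are $C^1$-close to the identity, are local
elements on the balls where they are defined.

\begin{lemma}\label{flows}
Let $f\in\LL$ and let ${\mathbb B}'$ be a smaller ball concentric with
${\mathbb B}$. For all small $|t|$, the time $t$ flow of $X_f$ is the uniform
limit on ${\mathbb B}'$, as $s\to0$, of local elements.
\end{lemma}

\begin{proof}
For $\phi$ as in (\ref{near}) we have $\phi^N\in\Gamma_N$. The maps $\phi^{Nn}$,
with $n$ the integer part of $t/(Ns^e)$, converge to the flow by Euler's
method. The flows of a sum and of a bracket of two vector fields are uniform
limits of finite compositions of their flows, by the Trotter and commutator
formulas. For small $t$ all intermediate points stay in a slightly larger ball.
So the functions with the stated property form a Lie algebra.
\end{proof}

\subsection{The Lie algebra of the limit}

\begin{proposition}\label{jets}
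The Hamiltonian vector fields of $\LL$ include fields $X_1,\dots,X_d$ with
$X_i(0)=e_i$, the standard basis of $\R^d$, and a field $Y$ with $Y(0)=0$ and
$DY(0)$ invertible.
\end{proposition}

\begin{proof}
Call a covector $\lambda$ of $X$ at $0$ {\em good} if $\LL$ contains a function
with differential $\lambda$ and a function equal to $\lambda^2$ up to terms of
order three. It suffices to show that the good covectors span. The $X_i$ then
come from the functions of the first kind. The field $Y$ comes from a sum of
functions of the second kind with positive definite Hessian.

\smallskip
{\em The case $g\geq 3$.} Let $a,a'\in H$ be independent, with
$\omega(a,a')=0$. Let $F'$ be the derived algebra of the free Lie algebra on two
letters. We first show that
\begin{equation}\label{words}
\langle a,w(a,a')\rangle\in\LL\quad\mbox{for all }w\in F'.
\end{equation}
Choose $c$ so that $a,a',c$ span an isotropic subspace of dimension 3, and
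choose $c^*$ orthogonal to $a,a'$ with $\omega(c^*,c)=1$. For $p\in\{a,a'\}$,
\[
\{\langle[p,c],c^*\rangle,\langle c,w(a,a')\rangle\}
=\pm\langle c,[p,w(a,a')]\rangle .
\]
Starting from $\langle c,[a,a']\rangle$ we get $\langle c,w(a,a')\rangle\in\LL$
for all $w\in F'$. The same holds for $c+a$ in place of $c$, and (\ref{words})
follows.

Assume now that $\xi=v_0(a)$ and $\xi'=v_0(a')$ generate $\g$. Let $Q$ be the
quotient of $\g\oplus\g$ by the inner directions $([\zeta,\xi],[\zeta,\xi'])$.
Evaluation at $(\xi,\xi')$ maps $F'$ onto $\g$; let $I$ be its kernel. For
$w\in I$ the derivative $dw$ at $(\xi,\xi')$ vanishes on inner directions, so
$dw\in Q^*\otimes\g$. We claim that all of $Q^*\otimes\g$ is obtained.

For any Lie polynomial $p$ we have $d[p,w]=[p(\xi,\xi'),dw]$. So the $dw$ form a
$\g$-submodule, which equals $Q'\otimes\g$ for some $Q'\subset Q^*$ because $\g$
is absolutely simple. Let $(\dot\xi,\dot\xi')$ be annihilated by $Q'$. Then
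\[
w(\xi,\xi')\mapsto dw(\dot\xi,\dot\xi'),\qquad w\in F',
\]
is a well defined derivation of $\g$, hence inner. After subtracting an inner
direction, $dw(\dot\xi,\dot\xi')=0$ for all $w\in F'$. Applying this to the
bracket of $w$ with either letter shows that $\dot\xi$ and $\dot\xi'$ commute
with $\g$, so they vanish. Thus $Q'=Q^*$, as claimed.

Given $\lambda\in Q^*$ and $\zeta_1,\zeta_2\in\g$, choose $w_j\in I$ with
$dw_j=\lambda\otimes\zeta_j$. The function $\langle a,w_1\rangle$ has
differential $\langle\xi,\zeta_1\rangle\lambda$. The function
$\langle a,[w_1,w_2]\rangle$ equals $\langle\xi,[\zeta_1,\zeta_2]\rangle\lambda^2$
up to third order. Hence every $\lambda\in Q^*$ defines a good covector.

Let $\dot v\in\mathrm{Hom}(H,\g)$ be annihilated by all these covectors. Then
$\dot v$ is inner on each pair $(a,a')$ as above, and we must show that it is
inner. We may assume $\dot v(a_1)=\dot v(a_2)=0$. Let ${\mathfrak t}_i$ be the
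centralizer of $\xi_i$. For $k\geq3$ the pairs $(a_1,a_k)$ and $(a_1,a_2+a_k)$
give
\[
\dot v(a_k)\in[{\mathfrak t}_1,\xi_k]\cap[{\mathfrak t}_1,\xi_2+\xi_k].
\]
An element of ${\mathfrak t}_1$ acts on each root plane as a real multiple of a
quarter turn, so this intersection is zero by condition 2. Next, given $k$,
choose $i\neq k$ and distinct indices $j,j'\neq i$. The pairs $(a_i,a_j+b_k)$
and $(a_i,a_{j'}+b_k)$ give
$\dot v(b_k)\in[{\mathfrak t}_i,\xi_j]\cap[{\mathfrak t}_i,\xi_{j'}]=0$.
Hence $\dot v=0$.

\smallskip
{\em The case $g=2$, $G=SU(2)$.} Identify $\g$ with $\R^3$ and the bracket with
the cross product. Let $\omega(a,a')=0$, and suppose that $\Delta=|[a,a']|^2$
does not vanish at $v_0$. Choose $b'$ with $\omega(b',a)=0$ and
$\omega(b',a')=1$. By polarization $\langle[a,b'],[a,a']\rangle\in\LL$. Up to
sign, its bracket with a function of $a,a'$ is the derivative of that function
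along
\[
\dot a=0,\qquad \dot a'=[a,[a,a']]=\langle a,a'\rangle a-|a|^2a'.
\]
This derivative kills $|a|^2$ and sends $\Delta$ to $-2\Delta|a|^2$. Hence
$\LL$ contains $\Delta$, $\Delta|a|^2$ and $\Delta|a|^4$. It therefore contains
$\Delta\,(|a|^2-|v_0(a)|^2)^j$ for $j=1,2$, so $d|a|^2$ is good. This applies to
all $a$ near $a_1$.

Let $\dot v$ be tangent to $\mu^{-1}(0)$ and annihilated by these covectors.
Then all the inner products $\langle a,b\rangle$ are stationary along $\dot v$.
After subtracting a rotation, $\dot v(a_1)=\dot v(a_2)=0$. Each $\dot v(b_i)$ is
then orthogonal to $\xi_1$ and $\xi_2$, say $\dot v(b_i)=c_i[\xi_1,\xi_2]$. The
equation $d\mu(\dot v)=0$ reads $[c_1\xi_1+c_2\xi_2,[\xi_1,\xi_2]]=0$, so
$c_1=c_2=0$.
\end{proof}

\section{Equivariant quantization in a fixed level}

The flows of the previous section appear only in the limit $s\to0$, whereas a
given distribution has to be studied in one chart and at all frequencies. Two
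lemmas bridge this gap. We write $B(x,\rho)$ for a complex ball, and $B(\rho)$
when $x=0$.

\begin{lemma}\label{scales}
For small $s$ there are a real ball ${\bf B}$ in the chart, numbers
$\delta_k=\delta_0\kappa^k$ with $0<\kappa<1$, and numbers $\rho_k$ with
$\inf_k\rho_k/\sqrt{\delta_k}>0$ and $\rho_k\to0$, such that the following hold.
\begin{itemize}
\item[(i)] For all $x\in{\bf B}$, $k\geq1$ and $1\leq i\leq d$ there is a local
element $t$ on $B(x,\rho_k/32)$ with
$|t(y)-y-\delta_ke_i|\leq\delta_k/(4\sqrt d)$.
\item[(ii)] Every $\Gamma_N$-orbit that meets ${\bf B}$ is dense in ${\bf B}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=DY(0)$. The letter $C$, and the constants implied by $O$, depend only on
$d$ and $L$. We choose, in this order and each in terms of the preceding ones,
$\eta$ small, $R$ and $J$ large, $\epsilon$ small, $\rho_0$ small, $\delta_0$
small, and $s$ small. Put
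\[
\kappa=J\epsilon\leq(2R)^{-2},\qquad\delta_k=\delta_0\kappa^k,\qquad
\rho_k=\rho_0(2R)^{-k}.
\]
Then $\rho_k\geq\rho_0\kappa^{k/2}$ and
$\delta_k/\rho_k\leq(2R)^{-k}\delta_0/\rho_0$.

By Lemma \ref{flows} we can approximate the time $\epsilon$ flow of $Y$ by a
local element $h$. The flow has a nondegenerate fixed point at $0$, so $h$ has a
real fixed point which tends to $0$ with $s$. We take it as the new origin. Then
\begin{equation}\label{hh}
h(0)=0,\qquad\|Dh-I-\epsilon L\|\leq\eta\epsilon\quad\mbox{on }B(\rho_0).
\end{equation}
We prove by induction on $k$ that there are local elements
$t_{k,1},\dots,t_{k,d}$ with
\begin{equation}\label{tt}
|t_{k,i}(y)-y-\delta_ke_i|\leq\eta\delta_k\quad\mbox{on }B(\rho_k).
\end{equation}
For $k=0$ we approximate the time $\delta_0$ flows of the $X_i$.

Assume (\ref{tt}) and drop the index $k$. Write $t_i=\id+p$ and $h=\id+q$. On
$B(3\rho/4)$ we have $\|Dp\|\leq C\eta\delta/\rho$ by Cauchy's estimate, and
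$|q|\leq C\epsilon\rho$ by (\ref{hh}). So for $y\in B(\rho/2)$,
\begin{eqnarray*}
ht_i(y)-t_ih(y)&=&\big(q(y+p(y))-q(y)\big)-\big(p(y+q(y))-p(y)\big)\\
&=&\epsilon\delta\,(Le_i+O(\eta)).
\end{eqnarray*}
The inverse of $t_ih$ is defined on $B(\rho/4)$ and takes values in
$B(\rho/2)$. Hence the commutator $c_i=(ht_i)(t_ih)^{-1}$ satisfies
$c_i-\id=\epsilon\delta(Le_i+O(\eta))$ on $B(\rho/4)$.

The relative error has grown by a constant factor, and we restore it in two
steps. First let $w_i=c_i(0)/(\epsilon\delta)$. These vectors are real and equal
$Le_i+O(\eta)$, so they form a basis whose inverse matrix is bounded by $C$. By
Cauchy's estimate,
\[
|c_i(y)-y-\epsilon\delta w_i|\leq C\eta\epsilon\delta/R\quad\mbox{on }B(\rho/R).
\]
The inverse $c_i^{-1}$ satisfies the same estimate with $-w_i$ on
$B(3\rho/4R)$. Second, choose integers $n_{ji}$ with $|n_{ji}|\leq CJ$ and
$|\sum_in_{ji}w_i-Je_j|\leq C$, and put
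\[
t_{k+1,j}=c_1^{n_{j1}}\cdots c_d^{n_{jd}}.
\]
The factors move a point by at most $CJ\epsilon\delta\leq\rho/4R$ in total, so
this map is defined on $B(\rho/2R)=B(\rho_{k+1})$. There it differs from the
translation by $J\epsilon\delta e_j=\delta_{k+1}e_j$ by at most
\[
\epsilon\delta\,(C+CJ\eta/R)\leq\eta J\epsilon\delta=\eta\delta_{k+1},
\]
provided that $J\geq2C/\eta$ and $R\geq2C$. The induction is complete.

It remains to move the center. Let ${\bf B}$ be the real ball of radius
$\delta_0$ about the origin, and let $x\in{\bf B}$. If $y$ is real and
$2\sqrt d\,\delta_j<|y|<\rho_j/2$, then one of the maps $t_{j,i}^{\pm1}$
decreases $|y|$ by at least $\delta_j/(4\sqrt d)$. So at most $C/\kappa$ of
these maps take a point with $|y|\leq2\sqrt d\,\delta_{j-1}$ to one with
$|y|\leq2\sqrt d\,\delta_j$. Doing this for $j=1,\dots,k$ gives a composition
$g_{k,x}$ with $|g_{k,x}(x)|\leq2\sqrt d\,\delta_k$.

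On $B(\rho_j/2)$ the derivative of $t_{j,i}^{\pm1}$ is within $C\delta_j/\rho_j$
of the identity. For small $\delta_0$ the sum
$\sum_j(C/\kappa)\delta_j/\rho_j$ is at most $\eta/2$, and
$2\sqrt d\,\delta_{j-1}\leq\rho_j/4$ for all $j$. Hence $g_{k,x}$ is defined on
$B(x,\rho_k/8)$ and satisfies $\|Dg_{k,x}-I\|\leq\eta$ there.

The conjugate $g_{k,x}^{-1}t_{k,i}g_{k,x}$ is defined on $B(x,\rho_k/32)$ and
differs from the translation by $\delta_ke_i$ by at most $4\eta\delta_k$. This
proves (i). For $x,x'\in{\bf B}$ the point $g_{k,x'}^{-1}g_{k,x}(x)$ is within
$C\delta_k$ of $x'$, which proves (ii).
\end{proof}

\begin{lemma}\label{smooth}
Let $u$ be a $\Gamma_N$-invariant distribution on an invariant open set
containing ${\bf B}$. Then $u$ is smooth on ${\bf B}$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty({\bf B})$. We show that $u(\chi e^{i\xi\cdot y})$ decays
faster than any power of $|\xi|$. Constants may now depend on everything except
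$\xi$. For large $\xi\in\R^d$ choose $k$ with $\kappa<\delta_k|\xi|\leq1$, and
choose $j$ with $|\xi_j|\geq|\xi|/\sqrt d$. Write $\delta=\delta_k$ and
$\rho=\rho_k$. Both $\rho^{-1}|\xi|^{-1/2}$ and $(\delta/\rho)|\xi|^{1/2}$ are
bounded. Introduce the norms
\[
\|a\|_l=\max_{|\nu|\leq l}\rho^{|\nu|}\sup|\partial^\nu a| .
\]
Split $\chi$ into $O(\rho^{-d})$ pieces $\psi$, each supported in a ball of
radius $\rho/100$ about a point $x\in{\bf B}$ and with $\|\psi\|_l\leq C_l$.

For one such piece let $t$ be given by Lemma \ref{scales}(i) in the direction
$e_j$, and put $m(y)=e^{i\xi\cdot(t(y)-y)}$. At real points the phase
$\xi\cdot(t(y)-y)$ has absolute value between $\kappa/(2\sqrt d)$ and $2$, so
$|m-1|$ is bounded below. By Cauchy's estimate, on the real ball of radius
$\rho/64$ about $x$ we have $\|t-\id\|_l\leq C_l\delta$. The norms of $m$ and of
$1/(m-1)$ are therefore bounded there.

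Let $a=\psi/(m-1)$. The invariance of $u$, applied to $ae^{i\xi\cdot y}$, says
that $u\big((m\,(a\circ t)-a)e^{i\xi\cdot y}\big)=0$. In other words,
\[
u(\psi e^{i\xi\cdot y})=u(\psi'e^{i\xi\cdot y}),\qquad\psi'=-m\,(a\circ t-a).
\]
Here $\|\psi'\|_l\leq C_l(\delta/\rho)\|\psi\|_{l+1}$, and the support has grown
by at most $2\delta$. For fixed $n$ and large $\xi$ we can repeat this step $n$
times. If $u$ has order $p$ near the support of $\chi$, we obtain
\[
|u(\chi e^{i\xi\cdot y})|\leq C_n\,\rho^{-d}|\xi|^p(\delta/\rho)^n
\leq C_n'\,|\xi|^{p+(d-n)/2}.
\]
Since $n$ is arbitrary, the lemma is proved.
\end{proof}

\begin{theorem}\label{dist}
Let $G=SU(2)$ and $g\geq2$, or let $G$ be arbitrary and $g\geq3$. The set
$\Omega\subset\M^s$ of points with dense $\Gamma$-orbit is open and has full
measure. For every $N\geq1$, each $\Gamma_N$-invariant distribution on $\Omega$
is a constant multiple of the Liouville measure.
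\end{theorem}

\begin{proof}
Fix $N$ and let ${\bf B}$ be as in Lemma \ref{scales}. The set $\Gamma{\bf B}$ is
open and invariant. By ergodicity it has full measure, so it is dense. By Lemma
\ref{scales}(ii) the closure of any orbit in it contains ${\bf B}$, hence is
everything. Conversely a dense orbit meets ${\bf B}$. Thus
$\Gamma{\bf B}=\Omega$, whatever the value of $N$.

Let $u$ be invariant under $\Gamma_N$. As $\Gamma_N$ is normal, the same is true
of every translate of $u$ by $\Gamma$. By Lemma \ref{smooth}, $u$ is smooth on
$\Gamma{\bf B}=\Omega$. Its density with respect to the Liouville measure is a
$\Gamma_N$-invariant function. By Lemma \ref{twist}(i) this function is
invariant under all nonseparating Dehn twists, which generate $\Gamma$. By
ergodicity it is constant.
\end{proof}

\begin{theorem}\label{main}
Under the same hypotheses, every equivariant quantization on $\Omega$, in every
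level, has the form
\[
op(f)=\Big(\int f\Big)\,S
\]
for a fixed operator $S$. For $G=SU(2)$ the set $\Omega$ contains all
connections with dense holonomy group.
\end{theorem}

\begin{proof}
Choose $N$ so that $\Gamma_N$ acts trivially on $\End(V_r)$. By (\ref{egorov})
the matrix entries of $op$ are $\Gamma_N$-invariant distributions, and Theorem
\ref{dist} applies. The last statement is part of Theorem \ref{erg}.
\end{proof}

It is essential that $\Omega$ does not depend on the level. An observable of
mean zero supported in $\Omega$ is sent to zero in all levels at once, so
nothing of it survives in the classical limit.

We give $C^\infty(\M)$ the topology of a quotient of the space of invariant
smooth functions on $G^{2g}$. The polynomial functions are dense in it.

\begin{proposition}
For $G=SU(2)$, $g\geq2$ and all large $r$, the quantum group quantization of
the polynomial functions has no continuous extension to $C^\infty(\M)$.
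\end{proposition}

\begin{proof}
An extension would satisfy (\ref{egorov}) by density. Let
$\vartheta:\M\to\R^3$ be given by the traces of the curves
$\gamma_1,\gamma_2,\gamma_3$ of Section 3. A subgroup of $SU(2)$ that is not
dense lies in the normalizer of a torus, or is one of three exceptional finite
groups up to conjugacy. For a connection with such holonomy, either the
holonomy of the pair of pants is abelian, or one of the three traces lies in a
fixed finite set. So $\vartheta$ maps the complement of $\Omega$ into a fixed
algebraic surface $Z\subset\R^3$.

For large $r$, two distinct points (\ref{spec}) lie outside $Z$. Let $h_1,h_2$
be bump functions equal to 1 at these two points, whose supports miss $Z$ and
the other points (\ref{spec}). Then $h_j\circ\vartheta\in C_c^\infty(\Omega)$.
Approximating $h_j$ by polynomials, we see that the operators
$op(h_j\circ\vartheta)$ are the projections onto two different joint
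eigenspaces. By Theorem \ref{main} they are proportional, a contradiction.
\end{proof}

\section{The star product}

In this section $G$, $z$ and $g\geq2$ are arbitrary. A $*$-product is an
associative product
\[
f*f'=\sum_{k\geq0}\hbar^kB_k(f,f')
\]
given by bidifferential operators, with $B_0(f,f')=ff'$ and
$B_1(f,f')-B_1(f',f)=\{f,f'\}$. We write $X_f=\{f,\cdot\}$.

\subsection{A local obstruction}

In a Darboux chart let $P^k$ be the $k$th power of the Poisson bivector, seen as
a bidifferential operator. The Weyl, or Moyal, product is
$\sum_k(\hbar/2)^kP^k/k!$. For it, the commutator with $f$ divided by $\hbar$ is
the derivation
\begin{equation}\label{moyal}
X_f+\frac{\hbar^2}{24}P^3(f,\cdot)+O(\hbar^4).
\end{equation}
On a contractible chart every $*$-product is carried to the Weyl product by a
series of differential operators $E=1+\hbar E_1+\hbar^2E_2+\cdots$ \cite{GR}.

\begin{lemma}\label{groen}
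Let $*$ be a $*$-product near a point at which a real function $u$ has
$du\neq0$ and a complex function $F$ does not vanish. Then the Hamiltonian
vector fields of $e^{i\lambda u}F$, $\lambda\in\R$, cannot all preserve both
$B_1$ and $B_2$.
\end{lemma}

\begin{proof}
Suppose they do. Work in a small Darboux chart in which $u$ is a coordinate and
$F$ has no zeros. Put $\nu=i\lambda$, $f=e^{\nu u}F$ and
\[
X=X_f=e^{\nu u}(\nu FX_u+X_F).
\]
Then $EXE^{-1}=X+\hbar Y_1+\hbar^2Y_2+\cdots$ is a derivation of the Weyl
product modulo $\hbar^3$, where
\begin{equation}\label{YY}
[E_1,X]=Y_1,\qquad[E_2,X]=Y_1E_1+Y_2 .
\end{equation}
Subtracting (\ref{moyal}) leaves a derivation $\hbar Y_1+\hbar^2Y_2'$ modulo
$\hbar^3$. At order $\hbar$ the Leibniz rule says that $Y_1$ is a vector field.
At order $\hbar^2$ its symmetric part says that
\[
Y_2'=Y_2-\tfrac1{24}P^3(f,\cdot)
\]
is a vector field.

For a differential operator $D$ let $S=[D,u]$, $S'=[S,u]$ and $S''=[S',u]$. Then
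\[
e^{-\nu u}[D,X]=\Big(D+\nu S+\frac{\nu^2}2S'+\frac{\nu^3}6S''+\cdots\Big)
(\nu FX_u+X_F)-(\nu FX_u+X_F)D
\]
is a polynomial in $\nu$. Its coefficients of $\nu^2$ and $\nu^3$ are
\[
K_2(D)=SFX_u+\tfrac12S'X_F,\qquad K_3(D)=\tfrac12S'FX_u+\tfrac16S''X_F .
\]
If $S$ is nonzero of order $l$, then $K_2(D)$ has order exactly $l+1$ and
$K_3(D)$ has order at most $l$.

By (\ref{YY}), $K_2(E_1)$ is a vector field, so $[E_1,u]$ is a function. Solve
$\{\varphi,u\}=-[E_1,u]$ for a function $\varphi$. Composing $E$ with the
automorphism $\exp(\mathrm{ad}\,\varphi)=1+\hbar X_\varphi+\cdots$ of the Weyl
product, we may assume that $[E_1,u]=0$. Then $e^{-\nu u}Y_1E_1$ has degree at
most 1 in $\nu$.

Consequently $K_2(E_2)$ and $K_3(E_2)$ are, up to vector fields, the
coefficients of $\nu^2$ and $\nu^3$ in $\frac1{24}e^{-\nu u}P^3(f,\cdot)$. The
first of these has order at most 3. So $[E_2,u]$ has order at most 2, and the
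same is then true of $K_3(E_2)$. But the coefficient of $\nu^3$ is
$\frac1{24}FX_u^3$, which has order 3. This is a contradiction.
\end{proof}

\subsection{Nonexistence of an invariant star product}

\begin{lemma}\label{cox}
Some orbit of the action of $T$ on $U_\alpha$ lies in $U_\beta$, and
$\theta_\beta$ is not constant on it.
\end{lemma}

\begin{proof}
Let $n$ be an element of the normalizer of $T$ that represents a Coxeter
element. It is regular, and all elements of $nT$ are conjugate to it \cite{K}.
For regular $A$ let $T_A$ be its centralizer. The pairs $(A,B)$ such that $A$
and all elements of $BT_A$ are regular thus form a nonempty open subset of
$G\times G$.

Almost every pair has three further properties. Its centralizer is the center.
The element $(ABA^{-1}B^{-1})^{-1}z$ is a regular value of the product of $g-1$
commutators, by Sard's theorem. Finally, the conjugacy class of $B\sigma$,
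$\sigma\in T_A$, is not constant. Indeed, for fixed $A$ constancy is an analytic
condition on $B$ which fails at $B=1$.

Choose a pair in the open set with these properties. Every element of $G$ is a
commutator \cite{Got}, so the pair extends to a point of $\M'$. The orbit of
this point is the one we want.
\end{proof}

\begin{theorem}\label{star}
Let $g\geq2$ and $N\geq1$. There is no $*$-product on $\M_z^s$ whose terms $B_1$
and $B_2$ are invariant under $\tau_\alpha^N$ and $\tau_\beta^N$. In particular
no $*$-product is invariant under a subgroup of finite index of the mapping
class group.
\end{theorem}

\begin{proof}
Suppose there is one. Let $U\subset U_\alpha\cap U_\beta$ be a neighborhood of
the orbit of Lemma \ref{cox} that is invariant under the torus action of
$\alpha$. Let ${\mathcal S}$ be the space of complex functions on $U$ whose
Hamiltonian vector fields preserve $B_1$ and $B_2$. It is a closed subspace of
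$C^\infty(U)$. By Lemma \ref{twist}(ii) for $\beta$, it contains the components
of $\theta_\beta$. By the same lemma for $\alpha$, it is stable under $T$ and
under the maps $\Phi_t$. Hence it contains the Fourier coefficients of the
components of $\theta_\beta$ with respect to $T$.

Since $\theta_\beta$ is not $T$-invariant, ${\mathcal S}$ contains a nonzero
function $F$ that transforms under $T$ by a nontrivial character
$e^\xi\mapsto e^{im(\xi)}$. Put $u=m(\theta_\alpha)$. Then $du\neq0$ everywhere,
and
\[
e^{i\lambda u}F=F\circ\Phi_\lambda\in{\mathcal S}\qquad\mbox{for all }\lambda\in\R .
\]
This contradicts Lemma \ref{groen}.
\end{proof}

By \cite{A2}, an equivariant trivialization of the formal Hitchin connection by
differential operators would produce an invariant $*$-product. So no such
trivialization exists, although there is one to first order \cite{AG}.

The theorem also limits how well (\ref{egorov}) can hold asymptotically.
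Consider linear maps $op_\hbar$ from $C_c^\infty(\M_z^s)$ to operators on
Hilbert spaces, for a sequence $\hbar\to0$, such that
$\|op_\hbar(f)\|\to\sup|f|$ and
\[
op_\hbar(f)\,op_\hbar(f')=op_\hbar\big(ff'+\hbar B_1(f,f')+\hbar^2B_2(f,f')\big)
+o(\hbar^2)
\]
for some $*$-product. Up to the normalization of $\hbar$, the Berezin--Toeplitz
quantizations of the compact smooth moduli spaces are examples \cite{BMS,S}.

\begin{proposition}
Whatever unitary operators $W_\hbar(\phi)$ are assigned to $\phi=\tau_\alpha$ and
$\phi=\tau_\beta$, for one of these $\phi$ and some $f$ the norm
\[
\|W_\hbar(\phi)\,op_\hbar(f)\,W_\hbar(\phi)^{-1}-op_\hbar(f\circ\phi^{-1})\|
\]
is not $o(\hbar^2)$.
\end{proposition}

\begin{proof}
Assume the contrary, and let
\[
D_k=B_k(f,f')\circ\phi^{-1}-B_k(f\circ\phi^{-1},f'\circ\phi^{-1}).
\]
Computing the conjugate of $op_\hbar(f)op_\hbar(f')$ in two ways gives
$op_\hbar(\hbar D_1+\hbar^2D_2)=o(\hbar^2)$. The condition on norms yields
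$D_1=0$ and then $D_2=0$, contrary to Theorem \ref{star}.
\end{proof}

\section{Final remarks}

Both proofs show where the torus escapes. Its Torelli group is trivial, so
there are no mapping classes like those in (\ref{near}). The operators of
\cite{GU1} depend periodically on the frequency of the cosine, so in each level
the Weyl quantization sees only the values of a function at finitely many
torsion points. These points become dense as the level grows. In higher genus
finite orbits stay out of $\Omega$, and no distribution can replace them.

Also, on the pillow case $\theta_\beta$ is piecewise linear along the twist
orbits of $\alpha$, and every orbit meets a wall of the alcove. Lemma
\ref{twist} then yields only affine symmetries, which the Weyl product has. In
higher genus there are orbits that avoid the walls, and the Fourier
coefficients of $\theta_\beta$ give infinitely many more.

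The skein algebra is an invariant deformation of the polynomial functions in
every genus \cite{Tu1}. Theorem \ref{star} shows that for $g\geq2$ no
equivariant choice of symbols expresses its product by bidifferential
operators.

Theorem \ref{main} uses only that Dehn twists have finite order. For $g\geq3$
this is true in every homomorphism from $\Gamma$ to a compact Lie group
\cite{AS}. So the theorem holds for all finite dimensional projective unitary
representations, and changing the Hilbert space does not help.

We have not proved Theorem \ref{dist} in genus 2 for groups of higher rank, nor
for $z\neq1$; in these cases we have only the results of Section 6. Nor have we
classified the invariant distributions supported outside $\Omega$.

\end{document}
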